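\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\textbf{Optimal smoothness of the pressure and Gaussian fluctuations\\[3pt] for absolutely summable interactions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We prove that the pressure of a lattice spin system is twice continuously Fr\'echet differentiable near the origin of the space of absolutely summable many-body interactions, with no weight on the size or the diameter of the interacting sets. The same holds near every interaction satisfying Dobrushin's condition, and near every Ising ferromagnet above its critical temperature. The order two is optimal: generically, the second derivative obeys no prescribed modulus of continuity. We deduce central limit theorems, in law and in total variation, and apply them to maximum likelihood estimation.

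\section{Introduction}

Gibbs measures on $\Z^d$ are defined for every interaction $\Phi=(\Phi_S)$ with
\[
\|\Phi\|:=\sum_{S\ni0}\|\Phi_S\|_\infty<\infty ,
\]
and the Banach space $\B$ of these interactions is the usual setting of the general theory \cite{Geo,EFS}. The high-temperature theory, however, has been developed in smaller spaces, where each term $\Phi_S$ is weighted by an increasing function of the cardinality $|S|$. This article addresses two questions which that theory leaves open. How smooth is the pressure near the origin of $\B$ itself? Are the fluctuations Gaussian there?

\subsection{Context and general ideas}

Earlier results can be sorted according to the weight they use.

\begin{itemize}
\item \emph{Exponential weights.} If $\sum_{S\ni0}e^{a|S|}\|\Phi_S\|_\infty$ is small, the pressure is analytic \cite{Isr}. Dobrushin and Martirosyan \cite{DM} showed that analyticity fails under subexponential weights; see also \cite{EF}.

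\item \emph{Polynomial weights.} Dobrushin's uniqueness condition holds when $\sum_{S\ni0}(|S|-1)\osc\Phi_S<2$, see \cite[Chapter 8]{Geo}. In this region Gross \cite{Gro} proved that the pressure is twice continuously differentiable, and K\"unsch \cite{Kun} proved a central limit theorem. These two papers are the closest to the present one. Prakash \cite{Pra} obtained further derivatives from higher powers of $|S|$.

\item \emph{No weight.} The difficulties specific to $\B$ are discussed in \cite[Section 2.6]{EFS}. We know of no published result giving even one derivative of the pressure on an open subset of $\B$. Local limit theorems are known for absolutely summable \emph{pair} interactions \cite{EM,PS}; for many-body interactions, \cite[Remark 2]{EM} expects a cluster expansion norm to be needed.
\end{itemize}

The factor $|S|$ in Dobrushin's condition comes from adding the influences of the individual spins of $S$. Our method treats each interaction term as a single object.

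\begin{itemize}
\item We control the best constant in a variance inequality of Shearer type. To remove a perturbation, we let each of its terms reveal the spins it depends on at the times of a Poisson process. This is a localization scheme in the sense of Chen and Eldan \cite{CE}, whose terminal state is a representation of Edwards--Sokal type \cite{ES}. The loss of variance along the scheme is bounded by the same constant, which gives a closed integral inequality.

\item Revealing only the long-range terms bounds the maximal correlation between distant sets, whatever their sizes.

\item Covariances are not shown to be absolutely summable. Instead, we approximate the susceptibility by a weighted sum of a bounded number of covariances. The tools are a random splitting argument, as in Bradley's work on interlaced mixing \cite{Bra}, and a random partition of the kind introduced in \cite{CKR}. The approximation is uniform over observables of arbitrary diameter, which is what Fr\'echet differentiability requires.
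\end{itemize}

\subsection{Summary of results}

Write $[\Psi]:=\sum_{S\ni0}\osc\Psi_S$. We construct an open set $\U\subset\B$ which contains $\Phi+\Psi$ in each of the following situations (Proposition \ref{examples}):
\begin{itemize}
\item $\Phi$ is any one-body interaction, and $[\Psi]<1$;
\item $\Phi$ satisfies Dobrushin's condition with constant $c<1$, and $[\Psi]<1-c$;
\item $\Phi$ is an Ising ferromagnet with finite zero-field susceptibility $X$, and $[\Psi]<1/X$.
\end{itemize}
Thus $\U$ contains the region treated in \cite{Gro,Kun}. It also contains interactions for which $\sum_{S\ni0}w(|S|)\osc\Phi_S=\infty$, for any given unbounded weight $w$. Our results are the following.

\begin{itemize}
\item The pressure is of class $C^2$ on $\U$ in the Fr\'echet sense (Theorem \ref{C2}).

\item Every observable given by an interaction in $\B$ satisfies the central limit theorem, both in finite volume with arbitrary boundary conditions and in the equilibrium state (Theorem \ref{CLT}). For integer-valued single-site sums the convergence holds in total variation (Theorem \ref{TV}). Linear parametric families are locally asymptotically normal, and the maximum likelihood estimator is efficient (Corollary \ref{MLE}).

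\item The smoothness cannot be improved. For any modulus of continuity $\omega$ and a generic $\Phi\in\U$, the susceptibility, as a function of the external field, fails to have modulus $\omega$ (Theorem \ref{optimal}). In particular, the pressure is not $C^{2,\epsilon}$ on any nonempty open subset of $\U$.
\end{itemize}

Uniqueness of the translation-invariant Gibbs measure on $\U$ appears as an intermediate step. We make no uniqueness claim for other Gibbs measures, and we do not claim that the radii above are optimal. Our local limit theorem is in the $\ell^1$ norm, which is weaker than the uniform norm used in \cite{EM,PS}.

Section \ref{elements} fixes the framework. Section \ref{subadd} introduces $\U$ and its mixing properties. Section \ref{smooth} treats the pressure, Section \ref{asympt} the limit theorems, and Section \ref{sharp} optimality. The proofs of the revealing lemma and of the stability theorem are in the Appendix.

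\section{Elements of lattice Gibbs theory}\label{elements}

The facts in this section can be found in \cite[Chapters 4, 5 and 15]{Geo}. Let $E$ be a finite set with at least two elements. Distances in $\Z^d$ are taken in the supremum norm. For a function $g$ on $E^{\Z^d}$, put $\osc g=\sup g-\inf g$, and let $g_x$ be the translate of $g$ by $x$. We denote by $\G_s$ the set of functions $g$ with $\|g\|_\infty\le1$ which depend on at most $s$ sites, located anywhere.

An interaction is a collection $\Phi=(\Phi_S)$, indexed by the finite nonempty sets $S\subset\Z^d$, such that $\Phi_S$ depends only on $\sigma_S$ and $\Phi_{S+x}=(\Phi_S)_x$. Interactions of finite range are dense in $\B$, and $[\Phi]\le2\|\Phi\|$. For finite $\Lambda$, set
\[
\|\Phi\|_0=\sum_{S\ni0}\frac{\|\Phi_S\|_\infty}{|S|},\qquad
f_\Phi=\sum_{S\ni0}\frac{\Phi_S}{|S|},\qquad
H^\Phi_\Lambda=\sum_{S\cap\Lambda\ne\emptyset}\Phi_S,\qquad
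b_\Lambda(\Phi)=\sum_{\substack{S\cap\Lambda\ne\emptyset\\ S\not\subset\Lambda}}\|\Phi_S\|_\infty .
\]
The temperature and the sign are absorbed in $\Phi$. The finite-volume measure with boundary condition $\xi$ is
\[
\mu^\xi_{\Lambda,\Phi}(\sigma_\Lambda)=\frac{1}{Z^\xi_{\Lambda,\Phi}}\exp H^\Phi_\Lambda(\sigma_\Lambda\xi_{\Lambda^c}).
\]
A Gibbs measure is a probability on $E^{\Z^d}$ having these as its conditional laws. Let $\Lambda_n=\{1,\dots,n\}^d$. For every $\Phi\in\B$:
\begin{itemize}
\item $b_{\Lambda_n}(\Phi)=o(n^d)$;
\item the pressure $P(\Phi)=\lim n^{-d}\log Z^\xi_{\Lambda_n,\Phi}$ exists, does not depend on $\xi$, and is $1$-Lipschitz on $\B$;
\item there is at least one translation-invariant Gibbs measure.
\end{itemize}

\section{Subadditivity of the variance}\label{subadd}

\subsection{Notation and basic inequality}

Let $V$ be a finite set and $\mu$ a probability on $E^V$. A \emph{family} is a countable collection $G=(G_l)$ of functions with $\sum_l\|G_l\|_\infty<\infty$, where $G_l$ depends only on $\sigma_{R_l}$ for a specified nonempty set $R_l\subset V$. The sum of the family is also written $G$. Its \emph{load} and its \emph{mass} are
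\[
\ell(G)=\max_{j\in V}\sum_{l:\,j\in R_l}\osc G_l,\qquad m(G)=\sum_l\osc G_l .
\]
We write $\mu^G$ for the probability proportional to $e^G\mu$. A \emph{pinning} of $\mu$ is a measure $\mu(\,\cdot\mid\sigma_U=y)$, where $U\subset V$ may be empty and $\mu(\sigma_U=y)>0$.

A \emph{packing} is a collection of nonempty sets $R_l\subset V$ and weights $a_l>0$ such that $\sum_{l:\,j\in R_l}a_l\le1$ for every $j$. Let $\alpha(\mu)$ be the least constant such that
\begin{equation}\label{primal}
\sum_l a_l\Var_\mu\big(\mu(G\mid\sigma_{R_l})\big)\le\alpha(\mu)\Var_\mu G
\end{equation}
for all packings and all functions $G$. Since $\sum_l a_l\le|V|$, we have $\alpha(\mu)\le|V|$. Let $\bar\alpha(\mu)$ be the maximum of $\alpha$ over all pinnings of $\mu$. For product measures, \eqref{primal} with constant $1$ is the classical variance analogue of Shearer's inequality; see \cite{MB}.

\begin{lemma}\label{duality}
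The number $\alpha(\mu)$ is also the least constant such that
\begin{equation}\label{dual}
\Var_\mu\Big(\sum_lG_l\Big)\le\alpha(\mu)\sum_l\frac{\Var_\mu G_l}{a_l}
\end{equation}
for all packings and all families with the same sets $R_l$. In particular,
\begin{equation}\label{loadmass}
\Var_\mu G\le\tfrac14\,\alpha(\mu)\,\ell(G)\,m(G).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Var G=\sum_l\Cov(G_l,\mu(G\mid\sigma_{R_l}))$, so \eqref{dual} follows from \eqref{primal} and the Cauchy--Schwarz inequality.

Conversely, suppose that \eqref{dual} holds with a constant $\alpha$. Let $K=\sum_la_l\,\mu(G\mid\sigma_{R_l})$, and let $u$ be the left side of \eqref{primal}. Then $\Var K\le\alpha u$, and $u=\Cov(K,G)\le(\alpha u\Var G)^{1/2}$. This gives \eqref{primal} with the constant $\alpha$.

For \eqref{loadmass}, discard the constant terms, take $a_l=\osc G_l/\ell(G)$, and use $\Var G_l\le(\osc G_l)^2/4$.
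\end{proof}

We now define
\[
\alpha(\Phi)=\sup_{\Lambda,\xi}\alpha(\mu^\xi_{\Lambda,\Phi}),\qquad \U=\{\Phi\in\B:\alpha(\Phi)<\infty\}.
\]
A pinning of a finite-volume measure is a finite-volume measure in a smaller volume. Hence $\bar\alpha(\mu^\xi_{\Lambda,\Phi})\le\alpha(\Phi)$.

The terms of $H^\Psi_\Lambda$ form a family on $\Lambda$ with load at most $[\Psi]$. Its mass is at most $2|\Lambda|\|\Psi\|$, and also at most $2|\Lambda|\|\Psi\|_0+2b_\Lambda(\Psi)$. Therefore, if $\mu=\mu^\xi_{\Lambda,\Phi}$ and $\alpha(\Phi)\le A$, then \eqref{loadmass} gives
\begin{align}
\Var_\mu H^\Psi_\Lambda&\le A\|\Psi\|\min\big\{|\Lambda|\|\Psi\|,\ |\Lambda|\|\Psi\|_0+b_\Lambda(\Psi)\big\},\label{varH}\\
\Var_\mu\sum_{x\in\Gamma}g_x&\le As|\Gamma|\qquad\text{for }g\in\G_s\text{ and finite }\Gamma\subset\Z^d.\label{varg}
\end{align}

\subsection{Stability}

\begin{lemma}[Revealing]\label{reveal}
Let $F=(F_i)$ be a family with sets $T_i$. One can construct $\sigma$ with law $\mu$, a filtration $(\F_t)_{0\le t\le1}$ and adapted sets $U_t\subset V$ with the following properties.
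\begin{enumerate}
\item The conditional law $\mu_t$ of $\sigma$ given $\F_t$ is a pinning of $\mu^{-tF}$ on $U_t$.
\item If $\alpha(\mu_t)\le A(t)$ almost surely for every $t$, with $A$ continuous, then for every function $G$,
\[
\E\Var_{\mu_1}G\ge\exp\Big(-\ell(F)\int_0^1A(t)\,dt\Big)\Var_\mu G .
\]
\item There are independent Poisson variables $N_i$ with means $\osc F_i$ such that $U_1\subset\bigcup_{i:N_i\ge1}T_i$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{stability}
If $\bar\alpha(\mu)\le A$ and $A\,\ell(F)<1$, then $\bar\alpha(\mu^F)\le A/(1-A\,\ell(F))$. Consequently,
\[
\alpha(\Phi+\Psi)\le\frac{\alpha(\Phi)}{1-\alpha(\Phi)[\Psi]}\qquad\text{whenever }\alpha(\Phi)[\Psi]<1 .
\]
In particular $\U$ is open, and $\alpha\le2\alpha(\Phi)$ on the ball of radius $1/(4\alpha(\Phi))$ around any $\Phi\in\U$.
\end{theorem}

Both statements are proved in the Appendix.

\subsection{Examples}

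Let $L(G)$ be the largest change of $G$ when one spin is modified. Define
\[
\gamma(\Phi)=\sup\big|\mu^\xi_{\Lambda,\Phi}(G\mid\sigma_j=e)-\mu^\xi_{\Lambda,\Phi}(G\mid\sigma_j=e')\big| ,
\]
where the supremum is over finite $\Lambda\ni j$, all $\xi$, all $e,e'\in E$, and all $G$ on $E^\Lambda$ with $L(G)\le1$.

Dobrushin's coefficient $C_{ij}$ is the largest total variation distance between two conditional laws at $i$ whose boundary conditions differ only at $j$. His condition reads $c:=\sum_jC_{0j}<1$.

\begin{proposition}\label{examples}
We have $\alpha(\Phi)\le\gamma(\Phi)$. Moreover, $\Phi+\Psi\in\U$ in each of the following cases.
\begin{enumerate}
\item $\Phi$ satisfies Dobrushin's condition and $[\Psi]<1-c$. This includes one-body interactions $\Phi$, for which $c=0$.
\item $E=\{\pm1\}$, the interaction $\Phi$ consists of summable pair terms $J_{x-y}\sigma_x\sigma_y$ with $J\ge0$ and a field $h\sigma_x$, and $[\Psi]<1/X$. Here $X=\sum_x\langle\sigma_0\sigma_x\rangle$ is computed in the free state at zero field and is assumed finite.
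\end{enumerate}
\end{proposition}

The susceptibility $X$ is finite at all temperatures above the critical one \cite{ABF}.

\begin{proof}
We use the standard passage from a Lipschitz bound to a spectral bound; see for instance \cite{BCC}. Let $\mu=\mu^\xi_{\Lambda,\Phi}$, fix a packing, and put $TG=\sum_la_l\,\mu(G\mid\sigma_{R_l})$. Changing the spin at $j$ affects only the terms with $j\in R_l$, and changes each such conditional expectation by at most $\gamma(\Phi)L(G)$. Hence $L(TG)\le\gamma(\Phi)L(G)$.

The operator $T$ is self-adjoint on the centered functions in $L^2(\mu)$, and a nonzero centered function has $L(G)>0$. Its eigenvalues there are thus at most $\gamma(\Phi)$. Since the left side of \eqref{primal} equals $\Cov(G,TG)$, we get $\alpha(\Phi)\le\gamma(\Phi)$. By Theorem \ref{stability}, it remains to bound $\gamma(\Phi)$.

In case 1, Dobrushin's comparison theorem \cite[Theorem 8.20]{Geo} bounds the effect of $\sigma_j$ on the expectation of $G$, through the other sites, by $L(G)\sum_i\sum_{k\ge1}(C^k)_{ij}$. By translation invariance, the column sums of $C$ equal $c$. Adding the site $j$ itself gives $\gamma(\Phi)\le1/(1-c)$.

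In case 2, a monotone coupling of the two conditional measures bounds the difference in the definition of $\gamma$ by
\[
\tfrac12\sum_{i\in\Lambda}\big(\mu(\sigma_i\mid\sigma_j=1)-\mu(\sigma_i\mid\sigma_j=-1)\big).
\]
Ding, Song and Sun \cite{DSS} proved that in a finite ferromagnet with arbitrary external fields, each of these differences is at most its value at zero field. That value is $2\langle\sigma_i\sigma_j\rangle_\Lambda$, with free boundary conditions. Griffiths' inequality now gives $\gamma(\Phi)\le X$.
\end{proof}

\subsection{Maximal correlations}

Put $\delta_r(\Phi)=\sum_{S\ni0,\ \diam S>r}\osc\Phi_S$. This tends to $0$ as $r\to\infty$, and $\delta_r(\Phi')\le\delta_r(\Phi)+2\|\Phi'-\Phi\|$.

\begin{lemma}\label{mixing}
Let $r,M\ge1$ be integers. Assume that $\alpha(\Phi)\le A$ and $\delta_r(\Phi)\le\delta\le1/(2A)$, and let $\mu=\mu^\xi_{\Lambda,\Phi}$. If $G$ depends on $\sigma_B$, $G'$ depends on $\sigma_{B'}$, and $\dist(B,B')>Mr$, then
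\[
|\Cov_\mu(G,G')|\le\rho\,(\Var_\mu G\,\Var_\mu G')^{1/2},\qquad\text{where }\rho^2=2A(\delta+1/M).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{reveal} to the family $F$ of the terms $\Phi_S$ with $\diam S>r$. Its load is at most $\delta$, so $\alpha(\mu_t)\le2A$ by Theorem \ref{stability}. Hence
\[
\Var\E(G\mid\F_1)=\Var_\mu G-\E\Var_{\mu_1}G\le2A\delta\Var_\mu G .
\]
The measure $\mu_1$ involves only interaction terms of diameter at most $r$. Under $\mu_1$, the vectors $\sigma_B$ and $\sigma_{B'}$ are therefore conditionally independent given the spins in any one of the disjoint shells
\[
D_k=\{j\in\Lambda:(k-1)r<\dist(j,B)\le kr\},\qquad k=1,\dots,M.
\]
Using \eqref{primal} with unit weights on these shells, we obtain
\[
\Var_{\mu_1}\big(\mu_1(G\mid\sigma_{B'})\big)\le\frac1M\sum_{k=1}^M\Var_{\mu_1}\big(\mu_1(G\mid\sigma_{D_k})\big)\le\frac{2A}M\Var_{\mu_1}G .
\]
Taking expectations and adding the two estimates gives $\Var\E(G\mid\F_1,\sigma_{B'})\le\rho^2\Var_\mu G$. The same bound then holds for $\Var_\mu(\mu(G\mid\sigma_{B'}))$, and the Cauchy--Schwarz inequality concludes.
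\end{proof}

\section{Smoothness of the pressure}\label{smooth}

\subsection{Local averages}

The next lemma passes from concentration to a comparison of Gibbs measures, in the spirit of \cite{CMRU}.

\begin{lemma}\label{compare}
Let $\alpha(\Phi)\le A$ and $\Phi'\in\B$. Let $g\in\G_s$, and let $\Lambda^\circ$ be the set of $x\in\Lambda$ such that $g_x$ depends only on $\sigma_\Lambda$. For all $\xi,\xi'$ and $0<\lambda\le1/(4As)$,
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda^\circ}\big|\mu^{\xi'}_{\Lambda,\Phi'}(g_x)-\mu^\xi_{\Lambda,\Phi}(g_x)\big|\le\lambda As+\frac1\lambda\Big(\frac{4b_\Lambda(\Phi)}{|\Lambda|}+2\|\Phi'-\Phi\|\Big).
\]
\end{lemma}

\begin{proof}
Call the two measures $\mu'$ and $\mu$. Choose signs so that $K=\sum_{x\in\Lambda^\circ}\pm g_x$ makes $\mu'(K)-\mu(K)$ equal to the sum on the left. For $0\le u\le\lambda$, the family $uK$ has load at most $1/(2A)$. Theorem \ref{stability} and \eqref{loadmass} give $\Var_{\mu^{uK}}K\le2As|\Lambda|$. Integrating twice in $u$, we find
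\[
\log\mu\big(e^{\lambda(K-\mu(K))}\big)\le\lambda^2As|\Lambda| .
\]
The two Hamiltonians differ by at most $2b_\Lambda(\Phi)+|\Lambda|\|\Phi'-\Phi\|$, so $\log(d\mu'/d\mu)$ is at most twice this number. Jensen's inequality under $\mu'$ finishes the proof.
\end{proof}

From now on, a \emph{sequence converging to} $\Phi\in\U$ means a sequence $\mu_n=\mu^{\xi_n}_{\Lambda_n,\Phi_n}$, where $\|\Phi_n-\Phi\|\to0$ and the $\xi_n$ are arbitrary. By Theorem \ref{stability}, $\alpha(\Phi_n)$ is bounded for large $n$.

\begin{corollary}\label{averages}
Each $\Phi\in\U$ has exactly one translation-invariant Gibbs measure $\mu_\Phi$. Moreover:
\begin{enumerate}
\item For each $s$, $\ \sup_{g\in\G_s}|\mu_{\Phi'}(g)-\mu_\Phi(g)|\to0$ as $\Phi'\to\Phi$.
\item For every sequence converging to $\Phi$ and every local $g$, $\ n^{-d}\sum_{x\in\Lambda_n}|\mu_n(g_x)-\mu_\Phi(g)|\to0$.
\item Lemma \ref{mixing} holds for $\mu_\Phi$ and square-integrable $G,G'$. The bound \eqref{loadmass} holds for $\mu_\Phi$, with the constant $\alpha(\Phi)$, for families of local functions.
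\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu,\mu'$ be translation-invariant Gibbs measures for $\Phi,\Phi'$. In Lemma \ref{compare}, take $\Lambda=\Lambda_n$ and integrate $\xi$ and $\xi'$ against $\mu$ and $\mu'$. Since $|\Lambda_n^\circ|/n^d\to1$, we get
\[
|\mu'(g)-\mu(g)|\le\lambda As+2\|\Phi'-\Phi\|/\lambda .
\]
This yields uniqueness and part 1. Integrating only $\xi$, and letting first $n\to\infty$ and then $\lambda\to0$, yields part 2.

Apply part 2, with $\Phi_n=\Phi$, to the indicators of all configurations in a fixed box. It shows that suitable translates of finite-volume measures for $\Phi$ converge locally to $\mu_\Phi$. Both inequalities of part 3 pass to this limit for finitely many local functions. They extend by density.
\end{proof}

\subsection{Locality of the variance}

\begin{proposition}\label{locality}
Let $\Phi_0\in\U$, $s\ge1$ and $\varepsilon>0$. There are a neighborhood $\mathcal O\subset\U$ of $\Phi_0$ and an integer $N$ with the following property. For every $g\in\G_s$ there is a function $w:\Z^d\to[0,1]$, nonzero at no more than $N$ points, such that
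\[
\Big|\Var_\mu\sum_{x\in\Gamma}g_x-\sum_{x,y\in\Gamma}w(y-x)\Cov_\mu(g_x,g_y)\Big|\le\varepsilon|\Gamma|
\]
for all finite $\Gamma$ and all $\mu=\mu^\xi_{\Lambda,\Phi}$ with $\Phi\in\mathcal O$.
\end{proposition}

\begin{proof}
Let $A=2\alpha(\Phi_0)$. Choose $\eta>0$, $0<\delta\le1/(2A)$ and $M$ so that
\[
As(2\sqrt\eta+4\rho)\le\varepsilon,
\]
with $\rho$ as in Lemma \ref{mixing}. Then choose $r$ and $\mathcal O$ so that $\alpha\le A$ and $\delta_r\le\delta$ on $\mathcal O$.

\emph{Step 1: a random partition.} Suppose that $g$ depends on the sites of $S$, with $1\le|S|\le s$. Put
\[
K=(S-S)+\{-Mr,\dots,Mr\}^d .
\]
This set is symmetric, contains $0$, and has at most $\kappa=s^2(2Mr+1)^d$ elements. If $y\notin x+K$, then $\dist(S+x,S+y)>Mr$.

Let $K_q$ be the $q$-fold sum $K+\dots+K$, with $K_0=\{0\}$. By commutativity, $|K_q|\le(q+1)^\kappa$. Hence $|K_{q+2}|\le(1+\eta)|K_q|$ for some $q\le q_0$, where $q_0$ depends only on $\kappa$ and $\eta$.

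Give the sites of $\Z^d$ independent uniform labels in $[0,1]$. Let $z(x)$ be the site with the smallest label in $x+K_{q+1}$. Call $x$ \emph{good} if $z(y)=z(x)$ for all $y\in x+K$. If the smallest label in $x+K_{q+2}$ is located in $x+K_q$, then $x$ is good. So $x$ is bad with probability at most $\eta$.

Let $w(x)$ be the probability that $0$ and $x$ are good and $z(0)=z(x)$. This function vanishes outside $K_{2q+2}$, so we may take $N=(2q_0+3)^\kappa$.

\emph{Step 2: removing the bad sites.} Fix the labels, and let $\Gamma'$ be the set of good sites of $\Gamma$. By \eqref{varg} and the Cauchy--Schwarz inequality,
\[
\Big|\Var\sum_{x\in\Gamma}g_x-\Var\sum_{x\in\Gamma'}g_x\Big|\le2As\,|\Gamma|^{1/2}\,|\Gamma\setminus\Gamma'|^{1/2}.
\]
The average of the right side over the labels is at most $2As\sqrt\eta\,|\Gamma|$.

\emph{Step 3: separating the pieces.} Still with fixed labels, let $Y_z$ be the sum of the $g_x$ over those $x\in\Gamma'$ with $z(x)=z$. Two good sites with different values of $z(\cdot)$ do not differ by an element of $K$. Different $Y_z$ therefore depend on sets at distance greater than $Mr$.

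Put each index $z$ in a set $J$ independently with probability $1/2$. By Lemma \ref{mixing} and \eqref{varg},
\[
\Big|\sum_{z\ne z'}\Cov(Y_z,Y_{z'})\Big|=4\,\Big|\E_J\Cov\Big(\sum_{z\in J}Y_z,\sum_{z\notin J}Y_z\Big)\Big|\le4\rho As|\Gamma| .
\]
Finally, the average of $\sum_z\Var Y_z$ over the labels is $\sum_{x,y\in\Gamma}w(y-x)\Cov(g_x,g_y)$. Adding the two errors proves the claim.
\end{proof}

\subsection{The second derivative}

\begin{proposition}\label{Q}
For each $\Phi\in\U$ there is a symmetric bilinear form $Q_\Phi$ on $\B$ such that, for every sequence converging to $\Phi$ and all $\Psi,\Psi'\in\B$,
\[
n^{-d}\mu_n(H^\Psi_{\Lambda_n})\to\mu_\Phi(f_\Psi),\qquad n^{-d}\Cov_{\mu_n}(H^\Psi_{\Lambda_n},H^{\Psi'}_{\Lambda_n})\to Q_\Phi(\Psi,\Psi').
\]
Writing $Q_\Phi(\Psi)=Q_\Phi(\Psi,\Psi)$, we have
\begin{equation}\label{Qbound}
0\le Q_\Phi(\Psi)\le\alpha(\Phi)\|\Psi\|\|\Psi\|_0 .
\end{equation}
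The map $\Phi\mapsto Q_\Phi$ is continuous for the norm of bilinear forms.
\end{proposition}

\begin{proof}
\emph{Step 1: local functions.} Let $g\in\G_s$ and $\varepsilon>0$, and take $w$ from Proposition \ref{locality} with $\Phi_0=\Phi$. Part 2 of Corollary \ref{averages}, applied to $g$ and to the products $g\,g_z$, gives
\[
n^{-d}\sum_{x,y\in\Lambda_n}w(y-x)\Cov_{\mu_n}(g_x,g_y)\to\sum_zw(z)\Cov_{\mu_\Phi}(g,g_z).
\]
All limit points of $n^{-d}\Var_{\mu_n}\sum_{x\in\Lambda_n}g_x$ lie within $\varepsilon$ of this number, which does not depend on the sequence. Since $\varepsilon$ is arbitrary, the normalized variance converges to a limit $\chi_\Phi(g)$ that does not depend on the sequence either.

Now let $\Phi_0$ be arbitrary in $\U$, and take $\mathcal O$ and $w$ from Proposition \ref{locality}. Passing to the limit in the same way gives
\begin{equation}\label{chilocal}
\Big|\chi_\Phi(g)-\sum_zw(z)\Cov_{\mu_\Phi}(g,g_z)\Big|\le\varepsilon\qquad\text{for all }\Phi\in\mathcal O .
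\end{equation}
Hence, for $\Phi\in\mathcal O$,
\[
|\chi_\Phi(g)-\chi_{\Phi_0}(g)|\le2\varepsilon+3N\sup_{g'\in\G_{2s}}|\mu_\Phi(g')-\mu_{\Phi_0}(g')| .
\]
Neither $N$ nor $\mathcal O$ depends on $g$. By part 1 of Corollary \ref{averages},
\begin{equation}\label{chiunif}
\sup_{g\in\G_s}|\chi_\Phi(g)-\chi_{\Phi_0}(g)|\to0\qquad\text{as }\Phi\to\Phi_0 .
\end{equation}
By scaling, $\chi_\Phi(g)$ is defined for every local $g$.

\emph{Step 2: interactions.} Let $\Psi$ have finite range. Choose one set $S$ in each translation orbit, and let $g$ be the sum of the corresponding terms $\Psi_S$. Then $\mu_\Phi(g)=\mu_\Phi(f_\Psi)$. The difference $H^\Psi_{\Lambda_n}-\sum_{x\in\Lambda_n}g_x$ consists of $o(n^d)$ bounded terms and has bounded load. Its mean and variance are therefore $o(n^d)$. So both limits exist when $\Psi'=\Psi$, and $Q_\Phi(\Psi)=\chi_\Phi(g)$.

The general case follows by density, using $|H^\Psi_\Lambda|\le|\Lambda|\|\Psi\|$ and \eqref{varH}, and by polarization. The bound \eqref{Qbound} also follows from \eqref{varH}.

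\emph{Step 3: norm continuity.} Every $\Psi$ is a sum of interactions carried by single translation orbits, and the norms of these add up to $\|\Psi\|$. It is therefore enough to bound $(Q_\Phi-Q_{\Phi_0})(\Psi,\Psi')$ when $\Psi,\Psi'$ have norm one and are carried by the orbits of two sets $S,S'$. Assume that $\alpha(\Phi),\alpha(\Phi_0)\le A$, and fix $s$.

If $|S|>s$, then $\|\Psi\|_0<1/s$. By \eqref{Qbound} and the Cauchy--Schwarz inequality, both forms are at most $A/\sqrt s$ in absolute value at $(\Psi,\Psi')$. The same holds if $|S'|>s$.

Otherwise, the functions $g^\pm=(\Psi_S\pm\Psi'_{S'})/2$ belong to $\G_{2s}$, and
\[
Q_\Phi(\Psi,\Psi')=\chi_\Phi(g^+)-\chi_\Phi(g^-).
\]
By \eqref{chiunif}, we conclude that $\limsup_{\Phi\to\Phi_0}\|Q_\Phi-Q_{\Phi_0}\|\le2A/\sqrt s$. Let $s\to\infty$.
\end{proof}

\begin{theorem}\label{C2}
The pressure is twice continuously Fr\'echet differentiable on $\U$, with
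\[
DP(\Phi)\Psi=\mu_\Phi(f_\Psi),\qquad D^2P(\Phi)=Q_\Phi .
\]
\end{theorem}

\begin{proof}
Let $\Phi\in\U$ and $\|\Psi\|\le1/(4\alpha(\Phi))$. In finite volume, the first two derivatives of $\log Z^\xi_{\Lambda,\Phi+t\Psi}$ in $t$ are the mean and the variance of $H^\Psi_\Lambda$. The derivative of the mean of $H^{\Psi'}_\Lambda$ is its covariance with $H^\Psi_\Lambda$. Integrate these identities, divide by $n^d$, and use Proposition \ref{Q}, with domination provided by \eqref{varH}. This gives
\begin{align}
P(\Phi+\Psi)&=P(\Phi)+\mu_\Phi(f_\Psi)+\int_0^1(1-t)\,Q_{\Phi+t\Psi}(\Psi)\,dt,\label{taylor}\\
\mu_{\Phi+\Psi}(f_{\Psi'})&=\mu_\Phi(f_{\Psi'})+\int_0^1Q_{\Phi+t\Psi}(\Psi,\Psi')\,dt .\notag
\end{align}
The first identity identifies $DP$. The second one, with the norm continuity of $Q$, shows that $DP$ is continuously differentiable with derivative $Q$.
\end{proof}

\section{Asymptotic distribution}\label{asympt}

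\subsection{Central limit theorem}

\begin{theorem}\label{CLT}
Let $\Phi_n\to\Phi\in\U$ and $\Psi\in\B$.
\begin{enumerate}
\item Let $\mu_n=\mu^{\xi_n}_{\Lambda_n,\Phi_n}$ with arbitrary $\xi_n$, and put $X_n=n^{-d/2}(H^\Psi_{\Lambda_n}-\mu_n(H^\Psi_{\Lambda_n}))$. For every real sequence $t_n=o(n^{d/2})$,
\[
\log\mu_n(e^{t_nX_n})=t_n^2\big(\tfrac12Q_\Phi(\Psi)+o(1)\big).
\]
In particular, $X_n$ converges in law to $\mathcal N(0,Q_\Phi(\Psi))$.
\item Let $\Sigma_n=\sum_{x\in\Lambda_n}(f_\Psi)_x$. Under $\mu_{\Phi_n}$, the variable $n^{-d/2}(\Sigma_n-n^d\mu_{\Phi_n}(f_\Psi))$ converges in law to $\mathcal N(0,Q_\Phi(\Psi))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Taylor's formula, the logarithm in part 1 equals
\[
t_n^2\int_0^1(1-u)\,n^{-d}\Var_{\mu_{n,u}}(H^\Psi_{\Lambda_n})\,du ,
\]
where $\mu_{n,u}$ is the finite-volume measure for $\Phi_n+ut_nn^{-d/2}\Psi$ with boundary condition $\xi_n$. For each $u$, this is a sequence converging to $\Phi$. Proposition \ref{Q}, \eqref{varH} and dominated convergence prove part 1. Since the $\xi_n$ are arbitrary, the convergence is uniform in the boundary condition.

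For part 2, let $A$ bound $\alpha(\Phi_n)$ for large $n$, and note that
\[
\Sigma_n=\sum_S\frac{|S\cap\Lambda_n|}{|S|}\,\Psi_S .
\]
Condition on the spins outside $\Lambda_n$. The difference $\Sigma_n-H^\Psi_{\Lambda_n}$ involves only sets which meet both $\Lambda_n$ and its complement. By \eqref{loadmass}, its conditional variance is at most $A\|\Psi\|b_{\Lambda_n}(\Psi)=o(n^d)$. In view of part 1, it remains to prove that
\begin{equation}\label{condmean}
\Var_{\mu_{\Phi_n}}\big(\mu_{\Phi_n}(\Sigma_n\mid\sigma_{\Lambda_n^c})\big)=o(n^d).
\end{equation}

By part 3 of Corollary \ref{averages}, $\Var\Sigma_n\le An^d\|\Psi\|^2$. We may therefore assume that $\Psi$ has finite range. Given $\rho>0$, choose $r$ and $M$ so that Lemma \ref{mixing} applies to all $\Phi_n$ with $n$ large, with a constant at most $\rho$. Write $\Sigma_n=\Sigma'_n+\Sigma''_n$, where $\Sigma'_n$ contains the terms with $\dist(S,\Lambda_n^c)>Mr$. Then $\Var\Sigma''_n=o(n^d)$ by \eqref{loadmass}. The conditional mean of $\Sigma'_n$ has variance at most $\rho^2\Var\Sigma'_n\le\rho^2An^d\|\Psi\|^2$. As $\rho$ is arbitrary, \eqref{condmean} follows.
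\end{proof}

When $Q_\Phi(\Psi)>0$, part 1 and the G\"artner--Ellis theorem also give the moderate deviation principle at every scale between $n^{d/2}$ and $n^d$.

\subsection{Convergence in total variation}

Fix a nonconstant function $\varphi:E\to\R$. Let $\Theta$ be the one-body interaction $\Theta_{\{x\}}=\varphi(\sigma_x)$, and put $M_n=\sum_{x\in\Lambda_n}\varphi(\sigma_x)$. The next lemma needs no high-temperature assumption.

\begin{lemma}\label{spread}
Let $\Phi\in\B$, and let $\nu$ be the probability on $E$ proportional to $\exp\Phi_{\{0\}}$. Under $\mu^\xi_{\Lambda_n,\Phi}$, for every $\xi$,
\[
\Var M_n\ge e^{-[\Phi]}\Var_\nu(\varphi)\,n^d .
\]
If $\varphi$ is integer-valued and takes two consecutive values, there are $C<\infty$ and $\varepsilon_n\to0$, independent of $\xi$, such that
\[
d_{TV}(M_n,M_n+k)\le C|k|n^{-d/2}+\varepsilon_n\qquad\text{for all }k\in\Z .
\]
\end{lemma}

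\begin{proof}
Apply Lemma \ref{reveal} to the family of all terms $\Phi_S$ with $|S|\ge2$. Given $\F_1$, the spins outside $U_1$ are independent with law $\nu$. Their number is at least the number $Y$ of sites of $\Lambda_n$ not covered by the sets in part 3 of that lemma. Each site is uncovered with probability at least $e^{-[\Phi]}$. Thus $\E Y\ge e^{-[\Phi]}n^d$, and the first claim follows by conditioning on $\F_1$.

The covariance of the events that $j$ and $j'$ are uncovered is at most $\sum_{S\ni j,j'}\osc\Phi_S$. Hence, by dominated convergence,
\[
\Var Y\le n^d\sum_{S\ni0}\min(|S|,n^d)\osc\Phi_S=o(n^{2d}).
\]
So, with probability tending to one, at least $e^{-[\Phi]}n^d/2$ spins remain unpinned. A sum of $p$ independent copies of $\varphi$ under $\nu$ is within $O(p^{-1/2})$ of its unit shift in total variation \cite[Proposition 4.6]{BX}. The second claim follows from the triangle inequality, applied conditionally on $\F_1$.
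\end{proof}

In particular, $Q_\Phi(\Theta)>0$ for all $\Phi\in\U$.

\begin{theorem}\label{TV}
Let $\Phi\in\U$, and let $\varphi$ be integer-valued and take two consecutive values. Let $\mu_n$ be either $\mu^{\xi_n}_{\Lambda_n,\Phi}$, with arbitrary $\xi_n$, or $\mu_\Phi$. If $p_n$ is the normal density with mean $\mu_n(M_n)$ and variance $Q_\Phi(\Theta)n^d$, then
\[
\sum_{k\in\Z}|\mu_n(M_n=k)-p_n(k)|\to0 .
\]
\end{theorem}

\begin{proof}
The shift estimate of Lemma \ref{spread} is preserved by mixtures, so it holds in both cases. Fix $\vartheta>0$. Let $J_n$ be independent of $M_n$ and uniform on $\{0,\dots,L_n-1\}$, where $L_n=\lceil\vartheta n^{d/2}\rceil$. Then $d_{TV}(M_n,M_n+J_n)\le C\vartheta+\varepsilon_n$.

The point probabilities of $M_n+J_n$ are $L_n^{-1}\mu_n(k-L_n<M_n\le k)$. After centering and rescaling, Theorem \ref{CLT} shows that they converge to the density of $Z+\vartheta W$. Here $Z\sim\mathcal N(0,Q_\Phi(\Theta))$, and $W$ is independent of $Z$ and uniform on $[0,1]$. By Scheff\'e's lemma the convergence holds in $L^1$. The upper limit of the sum in the statement is therefore at most $2C\vartheta+2d_{TV}(Z,Z+\vartheta W)$. Let $\vartheta\to0$.
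\end{proof}

\subsection{Application to parameter estimation}

Let $\Phi^\theta=\Phi+\sum_{a=1}^q\theta_a\Psi^a$ for $\theta\in\R^q$, where $\Phi,\Psi^1,\dots,\Psi^q\in\B$. One observes a configuration with law $\mu^{\xi_n}_{\Lambda_n,\Phi^\theta}$, the boundary condition being known.

\begin{corollary}\label{MLE}
Suppose that $\Phi^{\theta_0}\in\U$ and that the matrix $I=(Q_{\Phi^{\theta_0}}(\Psi^a,\Psi^b))_{a,b}$ is nonsingular. Then the model is locally asymptotically normal at $\theta_0$, with rate $n^{d/2}$ and information matrix $I$. With probability tending to one the maximum likelihood estimator $\hat\theta_n$ exists, and
\[
n^{d/2}(\hat\theta_n-\theta_0)\to\mathcal N(0,I^{-1})\quad\text{in law}.
\]
\end{corollary}

\begin{proof}
Let $\mu_n$ be the law at $\theta_0$, and let $X_n$ be the vector of the centered and normalized energies of $\Psi^1,\dots,\Psi^q$. The log-likelihood ratio at $\theta_0+un^{-d/2}$ is
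\[
u\cdot X_n-\log\mu_n(e^{u\cdot X_n}).
\]
By Theorem \ref{CLT}, applied to $\sum_au_a\Psi^a$, this equals $u\cdot X_n-\frac12u^{\mathsf T}Iu+o(1)$, and $X_n\to\mathcal N(0,I)$. The ratio is concave in $u$, so the expansion is uniform on compact sets. It follows that the maximizer is $I^{-1}X_n+o_{\mathbf P}(1)$; see \cite{HP}.
\end{proof}

\section{Optimality of the smoothness}\label{sharp}

Keep $\varphi$ and $\Theta$ as above, with $\varphi$ any nonconstant real function, and put $p_\Phi(h)=P(\Phi+h\Theta)$. For $\Phi\in\U$, this function is $C^2$ near $h=0$. Perturbations by small terms depending on many spins were used in \cite{DM,EF} to destroy analyticity. We use such terms at the scale of the central limit theorem.

\begin{theorem}\label{optimal}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(0+)=0$. For all $\Phi$ in a residual subset of $\U$,
\[
\limsup_{h\to0}\frac{|p_\Phi''(h)-p_\Phi''(0)|}{\omega(|h|)}=\infty .
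\]
In particular, for a generic $\Phi\in\U$, the pressure has no third derivative in the external field.
\end{theorem}

\begin{proof}
Consider the finite difference
\[
\Delta_h(\Phi)=p_\Phi(2h)-2p_\Phi(h)+2p_\Phi(-h)-p_\Phi(-2h),
\]
which annihilates polynomials of degree two in $h$. If the upper limit in the statement is finite, then Taylor's formula places $\Phi$ in one of the sets
\[
\mathcal C_k=\{\Phi\in\U:\ |\Delta_h(\Phi)|\le kh^2\omega(2h)\ \text{ for }0<h\le1/k\},\qquad k\ge1 .
\]
These sets are closed in $\U$ because $P$ is continuous. It suffices to show that they have empty interior.

Fix $\Phi\in\U$, and put $A=2\alpha(\Phi)$ and $\chi=Q_\Phi(\Theta)>0$. Let
\[
Z_n=n^{-d/2}\big(M_n-\mu_\Phi(M_n)\big),\qquad h_n=\frac{\pi}{2\chi}\,n^{-d/2}.
\]
Let $\Psi^n$ be the interaction carried by the translates of $\Lambda_n$, with $\Psi^n_{\Lambda_n}=n^{-d}\sin Z_n$. Then $\|\Psi^n\|\le1$ and $\|\Psi^n\|_0\le n^{-d}$.

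Take $0<\varepsilon<1/(4A)$ and $j\in\{\pm1,\pm2\}$. For large $n$, the whole segment from $\Phi+jh_n\Theta$ to $\Phi+jh_n\Theta+\varepsilon\Psi^n$ lies in the ball where $\alpha\le A$. By Theorem \ref{C2} and \eqref{Qbound},
\begin{equation}\label{perturb}
n^d\big(p_{\Phi+\varepsilon\Psi^n}(jh_n)-p_\Phi(jh_n)\big)=\varepsilon\,\mu_{\Phi+jh_n\Theta}(\sin Z_n)+R_{n,j},\qquad0\le R_{n,j}\le\tfrac12A\varepsilon^2 .
\end{equation}
Under $\mu_{\Phi+jh_n\Theta}$, the mean of $Z_n$ is $n^{d/2}(p'_\Phi(jh_n)-p'_\Phi(0))$, which tends to $j\pi/2$. By part 2 of Theorem \ref{CLT}, $Z_n$ converges in law to $\mathcal N(j\pi/2,\chi)$. Therefore
\[
\mu_{\Phi+jh_n\Theta}(\sin Z_n)\to e^{-\chi/2}\sin(j\pi/2).
\]
Also $n^d\Delta_{h_n}(\Phi)\to0$, since $p_\Phi$ is $C^2$. Combining the four identities \eqref{perturb} gives
\[
\liminf_{n\to\infty}\,n^d\,|\Delta_{h_n}(\Phi+\varepsilon\Psi^n)|\ge4\varepsilon e^{-\chi/2}-\tfrac32A\varepsilon^2 ,
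\]
which is positive for all small $\varepsilon$. On the other hand, $n^dh_n^2\omega(2h_n)\to0$. So for large $n$ the interaction $\Phi+\varepsilon\Psi^n$, which is within $\varepsilon$ of $\Phi$, does not belong to $\mathcal C_k$. This proves the first assertion. The last one is the case $\omega(h)=h$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reveal}]
Put $\lambda_i=F_i-\min F_i$, so that $0\le\lambda_i\le\osc F_i$. Draw $\sigma$ from $\mu$. Independently, draw independent Poisson processes on $[0,1]$ with rates $\osc F_i$. Keep each point of the $i$th process with probability $\lambda_i(\sigma)/\osc F_i$. Given $\sigma$, the kept points form independent Poisson processes with rates $\lambda_i(\sigma)$. Their total number is finite, since $m(F)<\infty$.

At each kept point of the $i$th process, reveal $\sigma_{T_i}$. Let $\F_t$ be generated by the kept points up to time $t$, their indices, and the revealed values. Let $U_t$ be the union of the revealed sets. Part 3 is then immediate.

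As a function of $\sigma$, the likelihood of the observations up to time $t$ is
\[
\exp\Big(-t\sum_i\lambda_i(\sigma)\Big)\prod\lambda_i(\sigma)\,\mathbf 1\{\sigma_{T_i}=\text{revealed value}\},
\]
where the product is over the kept points. Each $\lambda_i$ depends only on $\sigma_{T_i}$, so the product is constant on the set where it does not vanish. The exponential is a constant multiple of $e^{-tF}$. Bayes' formula proves part 1.

For part 2, let $v(t)=\E\Var_{\mu_t}G$. Since $\mu_t(G)$ is a martingale,
\[
v(t)-v(t+h)=\E\big(\mu_{t+h}(G)-\mu_t(G)\big)^2 .
\]
Condition on $\F_t$ and distinguish three cases. The constants below depend only on $\|G\|_\infty$ and $m(F)$.
\begin{itemize}
\item If there is no kept point in $(t,t+h]$, then $\mu_{t+h}=(\mu_t)^{-hF}$, and the increment is $O(h)$.
\item There is exactly one kept point, with index $i$ and revealed value $y$, with probability at most $h\,\lambda_i(y)\,\mu_t(\sigma_{T_i}=y)$. The increment is then $\mu_t(G\mid\sigma_{T_i}=y)-\mu_t(G)+O(h)$.
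\item Two or more kept points occur with probability $O(h^2)$.
\end{itemize}
Using $\lambda_i\le\osc F_i$, and then \eqref{primal} with the weights $\osc F_i/\ell(F)$, we obtain
\begin{align*}
0\le v(t)-v(t+h)&\le h\,\E\sum_i\osc F_i\,\Var_{\mu_t}\big(\mu_t(G\mid\sigma_{T_i})\big)+O(h^2)\\
&\le h\,\ell(F)A(t)v(t)+O(h^2).
\end{align*}
Thus $v$ is Lipschitz and $v'\ge-\ell(F)Av$ almost everywhere. As $v(0)=\Var_\mu G$, integration proves part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
Write $\ell=\ell(F)$, which we may assume positive, and put $a(s)=\bar\alpha(\mu^{sF})$ for $0\le s\le1$. This function is finite. Corresponding pinnings of $\mu^{sF}$ and $\mu^{s'F}$ have mutual densities at most $e^{m(F)|s-s'|}$, and their variances are comparable with the same factor. By \eqref{dual}, the function $a$ is therefore continuous. Put $I(s)=\int_0^sa(u)\,du$.

Let $\pi$ be a pinning of $\mu^{sF}$, and apply Lemma \ref{reveal} to $\pi$ and the family $sF$. The conditional law $\pi_t$ is a pinning of $\mu^{(1-t)sF}$, so $\alpha(\pi_t)\le a((1-t)s)$. In particular, $\alpha(\pi_1)\le A$. For any packing $(R_l,a_l)$ and any family $G$ with these sets, part 2 of the lemma and \eqref{dual} give
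\[
e^{-\ell I(s)}\Var_\pi G\le\E\Var_{\pi_1}G\le A\sum_l\frac{\E\Var_{\pi_1}G_l}{a_l}\le A\sum_l\frac{\Var_\pi G_l}{a_l}.
\]
By Lemma \ref{duality}, $a(s)\le Ae^{\ell I(s)}$. Equivalently, the derivative of $e^{-\ell I(s)}$ is at least $-\ell A$. Hence $e^{-\ell I(1)}\ge1-\ell A$, and $a(1)\le A/(1-\ell A)$.

For the remaining assertions, take $\mu=\mu^\xi_{\Lambda,\Phi}$ and let $F$ be the family of the terms of $H^\Psi_\Lambda$. Its load is at most $[\Psi]\le2\|\Psi\|$.
\end{proof}

\end{document}
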